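\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\capp}{\operatorname{cap}_p}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}

\title[Green potential criteria]{Green Potential Criteria for the $p$-Laplace Inequality on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
\[
-\Delta_pu\ge\sigma(x)u^q,\qquad 1<p<\infty,\quad q>p-1,
\]
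on weighted graphs. We prove a Liouville theorem, stated in terms of nonlinear Green potentials, which holds on every graph and strictly contains the integral volume-growth criterion. Its hypothesis is necessary and sufficient for nonexistence when $p=2$. For every $p$, it is also necessary and sufficient on all weighted trees and under a Harnack inequality, and in these two cases we give it in explicit form. Some restriction on the graph is unavoidable. For each $p\ne2$, the Green function test that characterizes existence for $p=2$ fails on a graph of bounded degree, and the potentials $\sigma$ which admit a positive solution need not be closed under addition.
\end{abstract}

\subjclass[2020]{Primary 35J92, 35R02; Secondary 31C20, 31C45}
\keywords{weighted graph, $p$-Laplace operator, elliptic inequality, Green potential, tree, Liouville theorem}

\maketitle

\section{Introduction}

Consider, on a weighted graph $(V,E,\mu)$ that is infinite, connected and locally finite, the inequality
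\begin{equation}\label{eq:main}
-\Delta_pu\ge\sigma(x)u^q\qquad\text{on }V,
\end{equation}
where $1<p<\infty$, $q>p-1$ and $\sigma:V\to(0,\infty)$. We call $\sigma$ \emph{admissible} if \eqref{eq:main} has a positive solution. Otherwise zero is the only nonnegative solution. No $\sigma$ is admissible on a $p$-parabolic graph, so we always exclude that case. We write $\nu=\sigma\mu$.

For $\sigma\equiv1$, nonexistence under pointwise volume bounds was proved by Gu, Huang and Sun \cite{GHS23} for $p=2$, and by Ge and Wang \cite{GW25} for general $p$. Gu, Hao, Huang and Sun \cite{GHHS26p} replaced these bounds by an integral condition. They showed that $\sigma$ is not admissible if
\begin{equation}\label{eq:volume}
\int_1^\infty\frac{r^{\frac{pq}{p-1}-1}}{\nu(B_\rho(o,r))^{\frac{q-p+1}{p-1}}}\,\dd r=\infty
\end{equation}
for some complete $p$-adapted path metric $d_\rho$ (see Section~\ref{sec:pre}). Their proof shows that \eqref{eq:volume} forces the Green mass $\sum g^q\nu$ to be infinite, where $g$ is the $p$-Green function. Qin and Sun \cite{QS26} later obtained the volume criterion on complete manifolds.

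Conditions that are both necessary and sufficient are known in two situations. For $p=2$, building on Kalton and Verbitsky \cite{KV99} and on Grigor'yan, Sun and Verbitsky \cite{GSV20}, it was proved in \cite[Theorem~1.1]{GHHS26} that $\sigma$ is admissible if and only if the Green potential of $\nu g^q$ is bounded by a multiple of $g$. This holds on every graph. For $p\ne2$, Phuc and Verbitsky \cite{PV08} characterized the solvability of Lane--Emden equations with measure data in $\mathbb R^n$ by Wolff potentials. We know of no exact criterion on graphs for $p\ne2$ and general $\sigma$.

Here we strengthen the theorem of \cite{GHHS26p} to a criterion that is exact on large classes of graphs, and we show that it cannot be exact on all of them. For $\omega:V\to[0,\infty)$, let $G\omega$ be the minimal nonnegative solution of $-\mu\Delta_pv=\omega$, with $G\omega\equiv\infty$ if there is none. Fix $o\in V$, let $g=G\one_o$, and put
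\[
\|\omega\|:=\sup_{x\in V}\Bigl(\frac{G\omega(x)}{g(x)}\Bigr)^{p-1}.
\]
This quantity is monotone and homogeneous of degree one, but it need not satisfy a triangle inequality. We consider the \emph{Green condition}
\begin{equation}\tag{G}\label{G}
\|\nu g^q\|<\infty
\end{equation}
and the weaker \emph{decomposition condition}
\begin{equation}\tag{D}\label{D}
\nu g^q=\sum_{k\ge0}\omega_k\quad\text{with }\omega_k\ge0,\ \|\omega_k\|\le C\vartheta^k,\text{ for some }C>0,\ \vartheta\in(0,1).
\end{equation}
We call the graph \emph{quasi-additive} if there is $K\ge1$ such that $\|\omega+\omega'\|\le K(\|\omega\|+\|\omega'\|)$ for all $\omega,\omega'\ge0$.

\begin{theorem}\label{thm:main}
The following assertions hold on every graph as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{D} fails, then \eqref{eq:main} has no nonnegative solution other than zero.
\item If \eqref{eq:volume} holds for a complete $p$-adapted path metric, then $\sum g^q\nu=\infty$. If $\sum g^q\nu=\infty$, then \eqref{D} fails.
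\item If \eqref{G} holds, then \eqref{eq:main} has a positive solution $u\le Cg$.
\item If the graph is quasi-additive, then \eqref{G}, \eqref{D} and the admissibility of $\sigma$ are equivalent.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem~1.1]{GHHS26p}, and Remark~\ref{rem:example} shows that the improvement is strict even over the Green mass test. For $p=2$ every graph is quasi-additive, so (iv) recovers the characterization in \cite{GHHS26}. The next two theorems concern all $p$.

Suppose first that the graph is a tree, rooted at $o$. For $z\ne o$, let $z^-$ be the parent of $z$, and let $T_z$ consist of $z$ and its descendants. Let $(o,x]$ be the geodesic from $o$ to $x$, with $o$ removed.

\begin{theorem}\label{thm:tree}
Every weighted tree is quasi-additive. On a tree, $\sigma$ is admissible if and only if $\sum g^{q+1}\nu<\infty$ and
\begin{equation}\label{eq:tree}
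\sup_{x\in V}\sum_{z\in(o,x]}\frac{s_z\,\bigl(\delta_z^{p-1}+s_z\bigr)^{\frac{2-p}{p-1}}}{g(z^-)}<\infty,
\end{equation}
where
\[
\delta_z=g(z^-)-g(z),\qquad s_z=\frac1{\mu_{zz^-}\,g(z)}\sum_{y\in T_z}g(y)^{q+1}\nu(y).
\]
\end{theorem}

No assumption is made on the degrees, the weights or the potential.

Next, let (H) be the Harnack condition of Definition~\ref{def:H}, with its parameter $A\ge2$. Define the capacitary Wolff potential
\[
\cW\omega(x):=\sum_{j\ge0}\Bigl(\frac{\omega(B(x,A^j))}{\capp(B(x,A^j),B(x,A^{j+1}))}\Bigr)^{\frac1{p-1}}.
\]

\begin{theorem}\label{thm:harnack}
A graph satisfying \textup{(H)} is quasi-additive. On such a graph, $\sigma$ is admissible if and only if $\cW(\nu g^q)\le Cg$ for some $C>0$.
\end{theorem}

This yields a converse of the volume criterion. For $p=2$, see \cite{GSV20,GHHS26}.

\begin{corollary}\label{cor:volume}
Assume \textup{(H)}, and assume that for all $x\in V$ and all integers $r\ge1$,
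\[
\mu(B(x,2r))\le C\mu(B(x,r)),\qquad \capp(B(x,r),B(x,Ar))\ge c\,r^{-p}\mu(B(x,r)).
\]
Then $-\Delta_pu\ge u^q$ has a positive solution if and only if
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac{n^{\frac{pq}{p-1}-1}}{\mu(B(o,n))^{\frac{q-p+1}{p-1}}}<\infty.
\end{equation}
\end{corollary}

One would like \eqref{G} or \eqref{D} to characterize admissibility on every graph, as both do for $p=2$. This is false for every other $p$, already for $\sigma\equiv1$.

\begin{theorem}\label{thm:counter}
Let $p\ne2$ and $q>p-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a weighted graph of bounded degree on which $-\Delta_pu\ge u^q$ has positive solutions, but each of them satisfies $\sup u/g=\infty$. Thus \eqref{G} is not necessary for admissibility.
\item There is a weighted graph of bounded degree with admissible potentials $\sigma_1,\sigma_2$ such that $\sigma_1+\sigma_2\equiv1$, while $-\Delta_pu\ge u^q$ has no positive solution. In particular, \eqref{D} is not sufficient for admissibility.
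\end{enumerate}
\end{theorem}

We therefore do not obtain an exact criterion on all graphs for $p\ne2$. By (ii), no condition on $\sigma$ that is preserved under sums can be such a criterion. This excludes the usual tests by integrals, capacities and Wolff potentials. The ratios of adjacent weights in our examples are unbounded, and we leave open whether this can be avoided.

Theorem~\ref{thm:main} rests on the truncations $\min(u,2^kg)$. They replace the concave functions of $u/g$ used in the linear theory \cite{BC98,GV19}, which need not give $p$-superharmonic functions. On trees we use an almost conserved flux for the quotient $G\omega/g$. Theorem~\ref{thm:harnack} follows from a discrete form of the Kilpel\"ainen--Mal\'y estimate \cite{KM94}, which we prove by the Poisson modification method of Trudinger and Wang \cite{TW02}. Theorem~\ref{thm:counter} is obtained by iterating a nonlinear three-point mean. It is in the spirit of the non-subadditivity of $p$-harmonic measure \cite{KLW03,LMW05}, although the construction is different.

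\section{Preliminaries}\label{sec:pre}

Throughout,
\[
\kappa:=p-1,\qquad \eta:=q-p+1,\qquad \Phi(t):=|t|^{p-2}t.
\]
The letters $c,C$ denote positive constants, and $a\asymp b$ means $ca\le b\le Ca$. The edge weights are symmetric and positive, and $\mu(x)=\sum_{y\sim x}\mu_{xy}$. Nonnegative functions on $V$ are identified with measures. Closed balls in the graph distance $d$ are denoted by $B(x,r)$. We work with the operator
\[
\cL v(x):=-\mu(x)\Delta_pv(x)=\sum_{y\sim x}\mu_{xy}\Phi(v(x)-v(y)),
\]
so that \eqref{eq:main} reads $\cL u\ge\nu u^q$. The words \emph{harmonic} and \emph{superharmonic} mean $\cL v=0$ and $\cL v\ge0$. For finitely supported $\varphi$,
\[
\E_p(v,\varphi):=\sum_{\{x,y\}\in E}\mu_{xy}\Phi(v(x)-v(y))(\varphi(x)-\varphi(y))=\sum_V\varphi\,\cL v.
\]
For finite sets $F\subset\Omega$, the capacity $\capp(F,\Omega)$ is the minimum of $\E_p(\varphi,\varphi)$ over functions equal to $1$ on $F$ and to $0$ outside $\Omega$.

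\begin{definition}
An edge length $\rho:E\to(0,\infty)$ is \emph{$p$-adapted} if $\sum_{y\sim x}\mu_{xy}\rho(x,y)^p\le\nu(x)$ for all $x$. Its path metric is $d_\rho$, with closed balls $B_\rho(o,r)$. As in \cite{GHHS26p}, completeness of $d_\rho$ is used in the equivalent form that all these balls are finite.
\end{definition}

\begin{definition}\label{def:H}
The graph satisfies \textup{(H)} if $\mu_{xy}\ge c\mu(x)$ for all $x\sim y$, and there are an integer $A\ge2$ and a constant $C_H$ with the following property. Let $x\in V$, let $r\ge1$ be an integer, and let $v\ge0$ be superharmonic in $B(x,A^2r)$ and harmonic in $B(x,A^2r)\setminus B(x,r/A)$. Then
\[
\max_{r\le d(x,y)\le Ar}v(y)\le C_H\min_{r\le d(x,y)\le Ar}v(y).
\]
\end{definition}

For instance, on $\mathbb Z^n$ with $n\ge2$, condition (H) follows from the Harnack inequality of Holopainen and Soardi \cite{HS97} by chaining balls around the annulus.

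We recall some standard facts; see for example \cite{Fis22}. On a finite set $\Omega$ the Dirichlet problem for $\cL$ is uniquely solvable, and the \emph{comparison principle} holds: if $\cL v\le\cL v'$ in $\Omega$ and $v\le v'$ at the neighbors of $\Omega$ outside $\Omega$, then $v\le v'$ in $\Omega$. Let $G_\Omega\omega$ solve $\cL v=\omega$ in $\Omega$ and vanish outside $\Omega$, and put $g_\Omega=G_\Omega\one_o$. Summing the equation over $\Omega$ gives
\begin{equation}\label{eq:flux}
\omega(\Omega)=\sum_{x\in\Omega,\ y\notin\Omega}\mu_{xy}\,G_\Omega\omega(x)^\kappa.
\end{equation}
If $v\ge0$ is superharmonic at $y$ and $x\sim y$, then
\begin{equation}\label{eq:local}
v(x)\le\bigl(1+(\mu(y)/\mu_{xy})^{1/\kappa}\bigr)v(y).
\end{equation}
Hence the increasing limit $G\omega=\lim_{\Omega\uparrow V}G_\Omega\omega$ is finite everywhere or nowhere, and $\cL G\omega=\omega$ in the first case. By comparison,
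\begin{equation}\label{eq:minimal}
v\ge0,\quad\cL v\ge\omega\qquad\Longrightarrow\qquad G\omega\le v.
\end{equation}
The map $G$ is monotone, $G(t\omega)=t^{1/\kappa}G\omega$, and $G\omega_n\uparrow G\omega$ when $\omega_n\uparrow\omega$. Non-$p$-parabolicity means that $g<\infty$, and then $0<g\le g(o)$. Comparison in $\Omega\setminus\{o\}$ shows that every positive superharmonic function $u$ satisfies
\begin{equation}\label{eq:ug}
u\ge\frac{u(o)}{g(o)}\,g.
\end{equation}

\begin{lemma}[Total mass]\label{lem:mass}
For every $\omega\ge0$, one has $\omega(V)\le\|\omega\|$.
\end{lemma}

\begin{proof}
We may assume that $G\omega\le g$ and that $\omega$ has finite support $F$, and we must show $\omega(F)\le1$. Let $\varepsilon>0$. For large $\Omega$ we have $G_\Omega\omega\le(1+\varepsilon)g_\Omega$ on $F$, and hence on $\Omega$ by comparison in $\Omega\setminus F$. Now \eqref{eq:flux} gives $\omega(F)\le(1+\varepsilon)^\kappa$.
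\end{proof}

\begin{lemma}[Geometric sums]\label{lem:sum}
On a quasi-additive graph, \eqref{D} implies \eqref{G}.
\end{lemma}

\begin{proof}
Choose $m$ with $K\vartheta^m<1$, and put $\omega^{(j)}=\sum_{jm\le k<(j+1)m}\omega_k$. Then $\|\omega^{(j)}\|\le C'\vartheta^{jm}$ with $C'$ independent of $j$. Therefore
\[
\Bigl\|\sum_{j\le n}\omega^{(j)}\Bigr\|\le\sum_{j\le n}K^{j+1}\|\omega^{(j)}\|\le\frac{C'K}{1-K\vartheta^m}.
\]
Let $n\to\infty$.
\end{proof}

\section{Green decomposition and volume lower bound}

\begin{proposition}[Green decomposition]\label{prop:dec}
Let $u$ be a positive solution of \eqref{eq:main}, and put $a=u(o)/g(o)$. The sets
\[
V_k=\{2^kag\le u<2^{k+1}ag\},\qquad k\ge0,
\]
partition $V$, and $\|\nu g^q\one_{V_k}\|\le2^\kappa(2^ka)^{-\eta}$.
\end{proposition}

\begin{proof}
The sets cover $V$ by \eqref{eq:ug}. The function $v=\min(u,2^{k+1}ag)$ is superharmonic, being a minimum of superharmonic functions. On $V_k$ it touches $u$ from below, so there
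\[
\cL v\ge\cL u\ge(2^ka)^q\nu g^q.
\]
By \eqref{eq:minimal}, $G(\nu g^q\one_{V_k})\le(2^ka)^{-q/\kappa}v\le2(2^ka)^{-\eta/\kappa}g$.
\end{proof}

The next estimate is essentially \cite[Proposition~4.1]{GHHS26p}. We include a short proof that uses level sets of $g$ instead of flows.

\begin{proposition}[Volume lower bound]\label{prop:vol}
Let $\rho$ be $p$-adapted with finite balls, and put $M(r)=\nu(B_\rho(o,r))$. Then
\[
\int_0^\infty\frac{r^{pq/\kappa-1}}{M(r)^{\eta/\kappa}}\,\dd r\le C_{p,q}\sum_Vg^q\nu.
\]
\end{proposition}

\begin{proof}
Let $t_j=2^{-j}g(o)$ and $U_j=\{t_{j+1}<g\le t_j\}$. Let $E_j$ be the set of edges whose endpoint with the larger value of $g$ lies in $U_j$. For $t>0$ and $f=\min(g_\Omega,t)$, we have $\E_p(f,f)\le\E_p(g_\Omega,f)\le t$. Fatou's lemma thus gives
\[
\sum_{\{x,y\}\in E_j}\mu_{xy}|g(x)-g(y)|^p\le t_j.
\]
By adaptedness, the sum of $\mu_{xy}\rho(x,y)^p$ over $E_j$ is at most $\nu(U_j)$. Its sum over the edges meeting $B_\rho(o,r)$ is at most $M(r)$. Testing $\cL g=\one_o$ with $(r-d_\rho(o,\cdot))_+$ and applying H\"older's inequality on each $E_j$, we obtain
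\[
r\le\sum_{j\ge0}t_j^{\kappa/p}\min\{\nu(U_j),M(r)\}^{1/p}.
\]

Put $\tau(r)=c(r^p/M(r))^{1/\kappa}$. If $c=c(p)$ is small, the terms with $t_j\le\tau(r)$ contribute at most $r/2$. Set $b_i=t_i^{\kappa/p}\nu(U_i)^{1/p}$ and $S_j=b_0+\dots+b_j$. Then for each $r$ there is $j$ with $\tau(r)<t_j$ and $r\le2S_j$. Hence
\[
\int_0^\infty r^{p-1}\tau(r)^\eta\,\dd r\le\frac{2^p}p\sum_jt_j^\eta S_j^p\le C\sum_jt_j^\eta b_j^p=C\sum_jt_j^q\nu(U_j).
\]
The second inequality is Young's convolution inequality, applied to
\[
t_j^{\eta/p}S_j=\sum_{i\le j}2^{-(j-i)\eta/p}\,t_i^{\eta/p}b_i.
\]
Since $p-1+p\eta/\kappa=pq/\kappa-1$, the assertion follows.
\end{proof}

\section{Flux estimates on trees}\label{sec:tree}

In this section the graph is a tree rooted at $o$, with $T_o=V$, and all constants depend only on $p$. We write $\mu_z=\mu_{zz^-}$ and $\delta_z=g(z^-)-g(z)$. Comparison in $T_z\cap\Omega$ shows that $\delta_z\ge0$. For $\delta,s\ge0$ put
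\[
\Psi(\delta,s):=s(\delta^\kappa+s)^{1/\kappa-1},\qquad\Psi(\delta,0):=0.
\]
The quantity $s\,\partial_s\log\Psi$ lies between $1$ and $1/\kappa$. Therefore
\begin{equation}\label{eq:Psi}
t^{\min(1,1/\kappa)}\Psi(\delta,s)\le\Psi(\delta,ts)\le t^{\max(1,1/\kappa)}\Psi(\delta,s),\qquad t\ge1.
\end{equation}
Given $\omega\ge0$, define
\[
m_z:=\sum_{y\in T_z}g(y)\omega(y),\qquad a_z:=\frac1{g(z^-)}\Psi\Bigl(\delta_z,\frac{m_z}{\mu_zg(z)}\Bigr),
\]
\[
\cT(\omega):=\frac{m_o}{g(o)}+\sup_{x\in V}\sum_{z\in(o,x]}a_z,
\]
with $\cT(\omega)=\infty$ if $m_o=\infty$.

We compare a positive function $v=gw$ with the multiples of $g$ by means of two fluxes. For $z\ne o$, let $X_z=v(z^-)-v(z)$ and
\begin{align*}
P_z&:=\mu_z\,g(z)\bigl[\Phi(\delta_zw(z))-\Phi(X_z)\bigr],\\
Q_z&:=\mu_z\,g(z^-)\bigl[\Phi(\delta_zw(z^-))-\Phi(X_z)\bigr].
\end{align*}
Also let $P_o:=g(o)w(o)^\kappa$. The equation $\cL g=\one_o$ says that $\sum_{y^-=z}\mu_y\delta_y^\kappa$ equals $\mu_z\delta_z^\kappa$ for $z\ne o$, and equals $1$ for $z=o$. Consequently,
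\begin{equation}\label{eq:balance}
g(z)\cL v(z)=P_z-\sum_{y^-=z}Q_y,\qquad z\in V.
\end{equation}

\begin{lemma}[Edge estimates]\label{lem:edge}
There are $b\ge0$ and $\beta\in[0,\kappa)$ with the following property. For $z\ne o$, both $P_z$ and $Q_z$ have the sign of $w(z)-w(z^-)$. If $\lambda:=w(z)/w(z^-)\ge1$, then
\begin{gather}
\lambda^{-\beta}P_z\le Q_z\le\lambda^bP_z,\label{eq:PQ}\\
1-\frac1\lambda\asymp\frac1{g(z^-)}\Psi\Bigl(\delta_z,\frac{P_z}{\mu_zg(z)w(z)^\kappa}\Bigr).\label{eq:incr}
\end{gather}
\end{lemma}

\begin{proof}
Put $Y=\delta_zw(z^-)$. Then
\[
Y-X_z=g(z)(w(z)-w(z^-)),\qquad \lambda Y-X_z=g(z^-)(w(z)-w(z^-)).
\]
This gives the assertion on signs, and settles the case $\lambda=1$. For $\lambda>1$, let $F(X,Y)=(\Phi(Y)-\Phi(X))/(Y-X)$. The two identities show that
\[
P_z/Q_z=F(X_z,\lambda Y)/F(X_z,Y),
\]
so \eqref{eq:PQ} follows from Lemma~\ref{lem:slope}.

Next let $s=P_z/(\mu_zg(z)w(z)^\kappa)$, so that $\Phi(X_z/w(z))=\delta_z^\kappa-s$. The second identity becomes
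\[
g(z^-)(1-1/\lambda)=\Phi^{-1}(\delta_z^\kappa)-\Phi^{-1}(\delta_z^\kappa-s).
\]
Now use $\Phi^{-1}(\xi)-\Phi^{-1}(\xi')\asymp(\xi-\xi')(|\xi|+|\xi'|)^{1/\kappa-1}$ for $\xi>\xi'$, together with $\delta_z^\kappa+|\delta_z^\kappa-s|\asymp\delta_z^\kappa+s$. This proves \eqref{eq:incr}.
\end{proof}

\begin{proposition}\label{prop:tree}
There are constants $c_0,C_0>0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $G\omega\le g$, then $\cT(\omega)\le C_0$;
\item if $\cT(\omega)\le c_0$, then $G\omega\le2g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By monotone convergence, we may assume that $\omega\ne0$ has finite support. Take $v=G\omega$, so that $0<w\le1$.

Suppose that $T_z$ misses the support of $\omega$. Then $G_\Omega\omega$ and $g_\Omega$ are harmonic in $T_z\cap\Omega$ and vanish on $T_z\setminus\Omega$. By uniqueness they are proportional on $T_z\cup\{z^-\}$. Letting $\Omega\uparrow V$ gives $w(z)=w(z^-)$, and so $P_z=Q_z=m_z=0$.

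Only finitely many vertices remain. We show by induction towards the root that
\[
P_z\ge w(z)^\beta m_z,\qquad\text{and, if }z\ne o,\qquad Q_z\ge w(z^-)^\beta m_z.
\]
If the second inequality holds for the children of $z$, then \eqref{eq:balance} and $w\le1$ give the first one at $z$. For $z\ne o$, it follows that $w(z)\ge w(z^-)$, and \eqref{eq:PQ} gives the second inequality at $z$.

Put $\varepsilon=(\kappa-\beta)\min(1,1/\kappa)\in(0,1]$. By \eqref{eq:incr} and \eqref{eq:Psi},
\[
1-\frac{w(z^-)}{w(z)}\ge c\,w(z)^{-\varepsilon}a_z,\qquad\text{hence}\qquad a_z\le C\int_{w(z^-)}^{w(z)}t^{\varepsilon-1}\,\dd t.
\]
The sum of the $a_z$ along any geodesic from $o$ is therefore at most $C/\varepsilon$. Finally, $m_o/g(o)\le w(o)^{\kappa-\beta}\le1$.

(ii) We construct a supersolution $v=gw$ outwards from $w(o)=1$. Suppose that $w(z^-)$ is known. As $w(z)$ runs over $[w(z^-),\infty)$, the flux $P_z$ increases continuously from $0$ to $\infty$. We can thus choose $w(z)\ge w(z^-)$ such that
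\[
P_z=(2/w(z))^b\,m_z.
\]
Since $w\ge1$, estimates \eqref{eq:incr} and \eqref{eq:Psi} give $w(z^-)/w(z)\ge1-Ca_z$. If $c_0$ is small, multiplying along $(o,x]$ yields $1/w(x)\ge1-Cc_0\ge1/2$.

By \eqref{eq:PQ}, we have $Q_z\le(2/w(z^-))^bm_z$. Moreover, $P_o=g(o)\ge2^bm_o$ when $c_0\le2^{-b}$. Hence \eqref{eq:balance} gives, at every vertex,
\[
g(z)\cL v(z)\ge(2/w(z))^b\Bigl(m_z-\sum_{y^-=z}m_y\Bigr)\ge g(z)\omega(z).
\]
By \eqref{eq:minimal}, $G\omega\le v\le2g$.
\end{proof}

\section{Poisson modification and Wolff bounds}

\begin{proposition}\label{prop:wolff}
Under \textup{(H)}, one has $G\omega\asymp\cW\omega$ on $V$, with constants independent of $\omega$.
\end{proposition}

\begin{proof}
Fix $x\in V$. Write $B_j=B(x,A^j)$ and $S_j=\{y:d(x,y)=A^j\}$, and put
\[
R_{j,k}=\capp(B_j,B_k)^{-1/\kappa}\quad(0\le j<k),\qquad R_j=R_{j,j+1}.
\]
Then $\cW\omega(x)=\sum_jR_j\,\omega(B_j)^{1/\kappa}$, and $R_{j,k}$ increases with $k$.

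\emph{Step 1: capacity estimates.} Let $f=G_{B_k}\omega$, and let $e$ be the minimizer for $\capp(B_j,B_k)$. Comparison in $B_k\setminus B_j$ gives $f\ge(\min_{S_j}f)e$ there. If $\omega$ is supported in $B_j$, it also gives $f\le(\max_{S_j}f)e$. Since $\sum_{B_k}\cL e=\capp(B_j,B_k)$, formula \eqref{eq:flux} yields
\begin{align}
\min_{S_j}f&\le R_{j,k}\,\omega(B_k)^{1/\kappa},\label{eq:min}\\
\max_{S_j}f&\ge R_{j,k}\,\omega(B_j)^{1/\kappa}\qquad\text{if }\operatorname{supp}\omega\subset B_j.\label{eq:max}
\end{align}
Apply these to $G_{B_k}\one_x$ and use (H) with $r=A^j$. We get $R_{j,k}\le C_HR_{j+1,k}$ for $k\ge j+2$. In particular,
\begin{equation}\label{eq:R}
R_j\le C_HR_{j+1},\qquad R_{j,k}\le C_H^{k-j-1}R_{k-1}.
\end{equation}

\emph{Step 2: the lower bound.} We may assume that $v=G\omega$ is finite. Put $n_j=\min_{B_j}v$ and $f=G_{B_{j+3}}(\omega\one_{B_j})$. By the minimum principle, (H) with $r=A^{j+1}$, \eqref{eq:max} and \eqref{eq:R},
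\[
\min_{B_{j+1}}f=\min_{S_{j+1}}f\ge cR_j\,\omega(B_j)^{1/\kappa}.
\]
Comparison gives $v\ge n_{j+4}+f$ in $B_{j+3}$. Thus $n_{j+1}-n_{j+4}\ge cR_j\omega(B_j)^{1/\kappa}$, and summation over $j$ gives $3v(x)\ge c\,\cW\omega(x)$.

\emph{Step 3: the upper bound.} Let $v=G_{B_{4N}}\omega$. Let $\widetilde v$ be harmonic in the annuli $B_{4i+3}\setminus B_{4i}$, $0\le i<N$, and equal to $v$ elsewhere. Then $0\le\widetilde v\le v$, and so $\widetilde\omega:=\cL\widetilde v\ge0$ in $B_{4N}$. The values at distances $A^{4i+3}+1$ and $A^{4i+3}+2$ from $x$ are unchanged, and so is the flux between these two spheres. The values on $S_{4N}$ are unchanged too. Therefore
\[
\widetilde\omega(B_{4i+3})\le\omega(B_{4i+4})\quad(i<N),\qquad\widetilde\omega(B_{4N})=\omega(B_{4N}).
\]

Let $M_i$ be the maximum of $\widetilde v$ on $\{A^{4i+1}\le d(x,\cdot)\le A^{4i+2}\}$, so that $M_N=0$. For $i<N$, put $k=\min(4i+5,4N)$ and $f=G_{B_k}\widetilde\omega$. Comparison gives $\widetilde v\le M_{i+1}+f$ in $B_k$. Since $f$ is harmonic in $B_{4i+3}\setminus B_{4i}$, we may apply (H) with $r=A^{4i+1}$. Together with \eqref{eq:min} and \eqref{eq:R}, this gives
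\[
M_i-M_{i+1}\le C_HR_{4i+1,k}\,\widetilde\omega(B_k)^{1/\kappa}\le CR_{4i+8}\,\omega(B_{4i+8})^{1/\kappa}.
\]
Hence $M_0\le C\cW\omega(x)$. Applying \eqref{eq:local} along a geodesic from $x$ to $S_1$, and using $\mu_{yz}\ge c\mu(y)$, we get $v(x)=\widetilde v(x)\le CM_0$. Let $N\to\infty$.
\end{proof}

\section{Saturating networks}\label{sec:net}

Throughout this section, $p\ne2$.

\begin{proposition}\label{prop:net}
There are a non-$p$-parabolic weighted graph of bounded degree and measures $\nu_1,\nu_2\ge c\mu$ on it such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $j=1,2$, the equation $\cL u_j=\nu_ju_j^q$ has a bounded positive solution;
\item every positive solution of $\cL u\ge\nu_1u^q$ satisfies $\sup u/g=\infty$;
\item the inequality $\cL u\ge(\nu_1+\nu_2)u^q$ has no positive solution.
\end{enumerate}
\end{proposition}

The graph is a chain of blocks. Each block raises the quotient $u/g$ by a factor that hardly depends on the strength of the source placed in it. We first build a directed model, and then realize it with rapidly decreasing weights.

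For $0\le t\le1$, define $\psi=\psi(t)$ as the root of
\begin{equation}\label{eq:psi}
\begin{aligned}
\Phi(1+\psi)+\Phi(\psi-1-2t)+\Phi(\psi)&=0&&\text{if }p>2,\\
\Phi(1+\psi)+\Phi(\psi-1)+\Phi(\psi-t)&=0&&\text{if }p<2.
\end{aligned}
\end{equation}
Let $\psi^N$ denote the $N$th iterate. By Lemma~\ref{lem:sat}, for each $t\in(0,1]$ there is a least integer $N(t)\ge1$ such that
\[
\psi^{N(t)}(t)\ge\tfrac12\psi^{N(t)}(1),
\]
and $N(t)$ is nonincreasing in $t$. Define recursively
\begin{equation}\label{eq:W}
W_0=1,\qquad N_n=N(W_n^{-\eta-1}),\qquad W_{n+1}=W_n\bigl(1+\psi^{N_n}(1)\bigr).
\end{equation}
If $(W_n)$ were bounded, then $(N_n)$ would be bounded, and $W_n$ would grow geometrically. Hence $W_n\to\infty$, that is,
\begin{equation}\label{eq:div}
\sum_n\psi^{N_n}(1)=\infty.
\end{equation}

\subsection*{The directed model}
Each vertex $x$ receives a set $I(x)$ of at most two earlier vertices, its \emph{inputs}. Start with $b_0=o$ and $I(o)=\emptyset$. Given $b_n$, the $n$th block begins with three new vertices $e_n,r_0,s_0$, each having the single input $b_n$. We write $a_n=s_0$. For $k=1,\dots,N_n$, add a vertex $r_k$ with $I(r_k)=\{r_{k-1}\}$, and then:
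\begin{itemize}
\item if $p>2$, add $s_k$ with $I(s_k)=\{s_{k-1},r_k\}$;
\item if $p<2$, add $s_k'$ with $I(s_k')=\{s_{k-1}\}$, and $s_k$ with $I(s_k)=\{r_{k-1},s_k'\}$.
\end{itemize}
Put $b_{n+1}=s_{N_n}$. List all these \emph{core} vertices as $x_0=o,x_1,x_2,\dots$, in order of creation, and define
\[
\Lambda f(x):=\Phi(f(x))+\sum_{y\in I(x)}\Phi(f(x)-f(y)).
\]

The equation $\Lambda f(x)=0$ determines $f(x)$ as an increasing, $1$-homogeneous function of the input values. If $\Lambda f(x)\ge0$, then $f(x)$ is at least this value. A vertex with one input halves its input. By \eqref{eq:psi}, the values $(2\xi,2\xi(1+t))$ at $(r_{k-1},s_{k-1})$ produce the values $(\xi,\xi(1+\psi(t)))$ at $(r_k,s_k)$.

Let $h$ satisfy $h(o)=1$ and $\Lambda h=0$ elsewhere. Then $h(b_{n+1})=2^{-N_n-1}h(b_n)$. If $f>0$ and $\Lambda f\ge0$ on the core, then $f\ge f(o)h$, and for $0\le t\le1$,
\begin{equation}\label{eq:block}
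f(a_n)\ge\frac{1+t}2f(b_n)\quad\Longrightarrow\quad\frac{f(b_{n+1})}{h(b_{n+1})}\ge\bigl(1+\psi^{N_n}(t)\bigr)\frac{f(b_n)}{h(b_n)}.
\end{equation}

Define $U_1$ by $U_1(o)=1$, $U_1(a_n)=U_1(b_n)$ for all $n$, and $\Lambda U_1=0$ at all other vertices. Define $U_2$ by $U_2(e_n)=h(b_n)$ for all $n$, and $U_2=h$ elsewhere. Then $0<U_j\le1$ and $\Lambda U_j\ge0$. By \eqref{eq:W},
\begin{equation}\label{eq:U}
U_1(b_n)=W_nh(b_n),\qquad\Lambda U_1(a_n)=U_1(b_n)^\kappa,\qquad\Lambda U_2(e_n)=h(b_n)^\kappa.
\end{equation}

Fix numbers $1\le c_0<c_1<\dots<2$, and write $\widehat f(x_i)=c_if(x_i)$. Since inputs have smaller indices,
\[
\Lambda\widehat U_j>0\qquad\text{and}\qquad\Lambda\widehat U_j\ge\Lambda U_j
\]
at every core vertex.

\subsection*{The weighted graph}
Join $x_i$ to each of its inputs by an edge of weight $\varepsilon(x_i)=\varepsilon_i$. Also attach to $x_i$ a ray $y_0=x_i,y_1,y_2,\dots$, where the edge $\{y_{k-1},y_k\}$ has weight $2^{k\kappa}\varepsilon_i$. This graph is connected and has bounded degree.

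Put $\ell_i=\varepsilon_i^{-1}\sum_{l>i}\varepsilon_l$. We let $\varepsilon_i$ decrease so fast that
\begin{gather}
\ell_i\le1,\qquad 2^\kappa\ell_i\le\tfrac12\Lambda\widehat U_j(x_i)\quad(j=1,2),\label{eq:l1}\\
\ell_i\le\min_{1\le t\le1+3^{1/\kappa}}\Bigl[\Phi\Bigl(1-\frac{c_{i-1}}{c_i}t\Bigr)-\Phi(1-t)\Bigr]\quad(i\ge1).\label{eq:l2}
\end{gather}
This is possible because the upper bounds are positive and do not depend on the weights. Note that $\mu(x_i)\asymp\varepsilon_i$.

\begin{lemma}\label{lem:leak}
If $v>0$ is superharmonic on this graph, then $\Lambda\widehat v(x_i)\ge\cL v(x_i)/(2\varepsilon_i)$ for all $i$.
\end{lemma}

\begin{proof}
Normalize $v(x_i)=1$. The outward currents $J_k=2^{k\kappa}\varepsilon_i\Phi(v(y_{k-1})-v(y_k))$ along the ray at $x_i$ are nondecreasing in $k$. If $J_1>0$, then positivity of $v$ gives
\[
1\ge\sum_{k\ge1}2^{-k}(J_k/\varepsilon_i)^{1/\kappa}\ge(J_1/\varepsilon_i)^{1/\kappa}.
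\]
So $J_1\le\varepsilon_i$ in every case. The current from $x_i$ to a later core vertex $x_l$ is at most $\varepsilon_l$. Hence
\[
0\le\cL v(x_i)/\varepsilon_i\le\Lambda v(x_i)+\ell_i.
\]

Put $Z=c_i^{-\kappa}\Lambda\widehat v(x_i)$, so that $Z\ge\Lambda v(x_i)$. It suffices to show that $Z\ge\frac12(\Lambda v(x_i)+\ell_i)$. If $v\le1$ on $I(x_i)$, this follows from $\Lambda v(x_i)\ge1\ge\ell_i$. Otherwise $v(y)>1$ for some input $y$. Then
\[
0\le\Lambda v(x_i)+\ell_i\le3-\Phi(v(y)-1),
\]
so $v(y)\le1+3^{1/\kappa}$. Now \eqref{eq:l2} gives $Z\ge\Lambda v(x_i)+\ell_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
(i) Extend $\widehat U_j$ to the ray at $x_i$ by $\widehat U_j(y_k)=2^{-k}\widehat U_j(x_i)$. It is harmonic at $y_k$ for $k\ge1$, and it sends the current $\varepsilon_i\widehat U_j(x_i)^\kappa$ into the ray. Since $0<\widehat U_j\le2$, condition \eqref{eq:l1} gives
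\begin{equation}\label{eq:LU}
\cL\widehat U_j(x_i)\ge\varepsilon_i\bigl(\Lambda\widehat U_j(x_i)-2^\kappa\ell_i\bigr)\ge\tfrac12\varepsilon_i\Lambda\widehat U_j(x_i)>0.
\end{equation}
By \eqref{eq:minimal}, the graph is not $p$-parabolic, and $g\le C\widehat U_2\le Ch$ on the core.

Let $\phi(t)=t-t^{1+\eta}$, and fix $\tau>0$ such that $\phi'\ge1/2$ on $[0,2\tau]$. Put
\[
u_j=\phi(\tau\widehat U_j)\asymp\widehat U_j,\qquad\nu_j=\cL u_j/u_j^q.
\]
Concavity gives $\Phi(\phi(t)-\phi(t'))\ge\phi'(t)^\kappa\Phi(t-t')$ for $t,t'\in[0,2\tau]$. Every vertex $x$ has an outward ray edge of weight at least $c\mu(x)$, along which $\widehat U_j$ is halved. On that edge we use instead
\[
\phi(t)-\phi(t/2)=\tfrac t2\bigl(\phi'(t)+(\eta-1+2^{-\eta})t^\eta\bigr),\qquad\eta-1+2^{-\eta}>0.
\]
Summing over the edges at $x$, we obtain $\cL u_j\ge c\,\cL\widehat U_j+c\,\mu u_j^q$. Thus $\nu_j\ge c\mu$, and (i) holds. From \eqref{eq:U} and \eqref{eq:LU} we also get
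\begin{equation}\label{eq:nu}
\nu_1(a_n)\ge c\,\varepsilon(a_n)\bigl(W_nh(b_n)\bigr)^{-\eta},\qquad\nu_2(e_n)\ge c\,\varepsilon(e_n)h(b_n)^{-\eta}.
\end{equation}

(ii) Let $u>0$ satisfy $\cL u\ge\nu_1u^q$. Constants may now depend on $u$, but not on $n$. By Lemma~\ref{lem:leak}, $\Lambda\widehat u\ge0$. Hence $u\ge ch$ on the core, and $w_n:=\widehat u(b_n)/h(b_n)$ is nondecreasing. We claim that $w_n\to\infty$.

Suppose that $(w_n)$ is bounded. Write $\widehat u(a_n)=\frac12(1+t_n)\widehat u(b_n)$, with $t_n\ge0$. By Lemma~\ref{lem:leak} and \eqref{eq:nu},
\[
\Bigl(\frac{w_nh(b_n)}2\Bigr)^\kappa\bigl[\Phi(1+t_n)-\Phi(1-t_n)\bigr]=\Lambda\widehat u(a_n)\ge cW_n^{-\eta}h(b_n)^\kappa.
\]
Since $\Phi(1+t)-\Phi(1-t)\le Ct$ on $[0,1]$, we get $t_n\ge\min(1,cW_n^{-\eta})$. As $W_n\to\infty$, it follows that $t_n\ge W_n^{-\eta-1}$ for large $n$. By \eqref{eq:block} and the choice of $N_n$,
\[
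w_{n+1}\ge\bigl(1+\tfrac12\psi^{N_n}(1)\bigr)w_n
\]
for large $n$. In view of \eqref{eq:div}, this contradicts the boundedness of $(w_n)$. The claim is proved, and (ii) follows from $g\le Ch$.

(iii) Let $u>0$ satisfy $\cL u\ge(\nu_1+\nu_2)u^q$. By the claim, $u(b_n)/h(b_n)\to\infty$. Also $\Lambda\widehat u(e_n)\ge0$, which gives $u(e_n)\ge u(b_n)/4$. On the other hand,
\[
\nu_2(e_n)u(e_n)^q\le\cL u(e_n)\le\mu(e_n)u(e_n)^\kappa,
\]
so \eqref{eq:nu} gives $u(e_n)\le Ch(b_n)$. This is a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:local}, a nonzero nonnegative solution is positive. Proposition~\ref{prop:dec} then gives \eqref{D} with $\vartheta=2^{-\eta}$, which proves (i).

The first assertion of (ii) is Proposition~\ref{prop:vol}. For the second, \eqref{D} and Lemma~\ref{lem:mass} give $\sum g^q\nu\le\sum_k\|\omega_k\|<\infty$.

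For (iii), let $v=G(\nu g^q)\le Cg$. Then $\cL v\ge C^{-q}\nu v^q$. Since $q>\kappa$, the function $tv$ solves \eqref{eq:main} for small $t>0$.

Finally, (iv) follows from (i), (iii) and Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\|\omega\|,\|\omega'\|\le1$. By Proposition~\ref{prop:tree}(i) and \eqref{eq:Psi}, there is $t=t(p)>0$ such that $\cT(t(\omega+\omega'))\le c_0$. Part (ii) of the same proposition gives $\|\omega+\omega'\|\le2^\kappa/t$. By homogeneity, the tree is quasi-additive.

The same scaling shows that $\|\omega\|<\infty$ if and only if $\cT(\omega)<\infty$. For $\omega=\nu g^q$, the latter is the stated condition. Apply Theorem~\ref{thm:main}(iv).
\end{proof}

\begin{remark}\label{rem:example}
Take the rooted binary tree with unit weights, a ray $o,y_1,y_2,\dots$ and numbers $\alpha_n\ge0$. Let
\[
\sigma=1+\sum_{n\ge1}\alpha_n2^{n\eta/\kappa}\one_{y_n}.
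\]
Here $g(z)\asymp\delta_z=2^{-d(o,z)/\kappa}$. So the summand in \eqref{eq:tree} is comparable to $\Psi(1,t_z)$, where $t_z=g(z)^{-p}\sum_{T_z}g^{q+1}\nu$. Thus \eqref{eq:tree} says that $\sup_x\sum_{(o,x]}t_z<\infty$. The constant part of $\sigma$ contributes a term comparable to $g(z)^\eta$ to $t_z$. The remaining part contributes a term comparable to $\sum_{n\ge k}2^{-(n-k)p/\kappa}\alpha_n$ at $z=y_k$, and nothing off the ray.

Hence $\sigma$ is admissible exactly when $\sum\alpha_n<\infty$, whereas $\sum g^q\nu<\infty$ exactly when $\sum2^{-n}\alpha_n<\infty$. For $\alpha_n=1/n$ there is no positive solution, although the Green mass is finite and \eqref{eq:volume} fails for every complete $p$-adapted path metric.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Since $\cW(\omega+\omega')\le C(\cW\omega+\cW\omega')$, Proposition~\ref{prop:wolff} shows that the graph is quasi-additive. It also shows that \eqref{G} is equivalent to $\cW(\nu g^q)\le Cg$. Apply Theorem~\ref{thm:main}(iv).
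\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Necessity is Theorem~\ref{thm:main}(i) and (ii), with $\rho\equiv1$. For the converse, put
\[
v_j=\mu(B(o,A^j)),\qquad\alpha_j=(A^{jp}/v_j)^{1/\kappa},\qquad\gamma_k=\sum_{j\ge k}\alpha_j.
\]
Then \eqref{eq:series} says that $\sum_jA^{jp}\alpha_j^\eta<\infty$. In particular, $A^{kp}\gamma_k^\eta\le C$. Doubling gives $\gamma_k\le C\gamma_{k+1}$.

A linear cutoff shows that the assumed capacity bound is two-sided. Let $k=k(x)\ge0$ be the least integer with $d(o,x)\le A^k$. Proposition~\ref{prop:wolff} and doubling give $g(x)\asymp\gamma_k$.

The ball $B(o,4r)$ contains a ball of radius $r$ that is disjoint from $B(o,r)$. By doubling, $v_k/v_j\le C\theta^{j-k}$ for $j\ge k$, with some $\theta<1$. Young's convolution inequality therefore gives
\[
\sum_Vg^q\mu\le C\sum_kv_k\gamma_k^q\le C\sum_jv_j\alpha_j^q=C\sum_jA^{jp}\alpha_j^\eta<\infty.
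\]
By this bound and doubling, the terms with $j\ge k-1$ in $\cW(\mu g^q)(x)$ add up to at most $C\gamma_k$. For $j\le k-2$ we have $g\le C\gamma_k$ on $B(x,A^j)$, so these terms add up to at most $C(A^{kp}\gamma_k^q)^{1/\kappa}\le C\gamma_k$. Thus $\cW(\mu g^q)\le Cg$, and Theorem~\ref{thm:harnack} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start from the graph of Proposition~\ref{prop:net}. Take $\nu=\nu_1$ for (i), and $\nu=\nu_1+\nu_2$ for (ii). Attach to each vertex $x$ a new leaf $x^*$ by an edge of weight $\nu(x)$, and mark the objects of the enlarged graph with a star. This graph has bounded degree, and
\[
\mu^*(x^*)=\nu(x),\qquad\nu(x)\le\mu^*(x)\le C\nu(x),\qquad g^*(x^*)=g^*(x)=g(x).
\]

Suppose that $u>0$ and $\cL^*u\ge\mu^*u^q$. Then $u(x^*)\ge u(x)$, and so $\cL u\ge\cL^*u\ge\nu u^q$ on the original graph. By Proposition~\ref{prop:net}, this forces $\sup u/g^*=\infty$ in case (i), and is impossible in case (ii).

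Now let $j=1$ in case (i), and $j\in\{1,2\}$ in case (ii). Put $\sigma_j(x)=\sigma_j(x^*)=\nu_j(x)/\nu(x)$ and
\[
u(x)=tu_j(x),\qquad u(x^*)=u(x)+\sigma_j(x)^{1/\kappa}(2u(x))^{q/\kappa}.
\]
Since $u_j$ is bounded, $u(x^*)\le2u(x)$ for small $t>0$. Moreover,
\[
\cL^*u(x^*)=\nu_j(x)(2u(x))^q,\qquad\cL^*u(x)=(t^{-\eta}-2^q)\nu_j(x)u(x)^q.
\]
Hence $\cL^*u\ge\sigma_j\mu^*u^q$ everywhere when $t$ is small, so $\sigma_j$ is admissible. In case (i) we have $\sigma_1\equiv1$, and in case (ii) we have $\sigma_1+\sigma_2\equiv1$.

In case (i), condition \eqref{G} fails by Theorem~\ref{thm:main}(iii). In case (ii), both $\sigma_j$ satisfy \eqref{D} by Theorem~\ref{thm:main}(i). Interlacing the two decompositions shows that their sum satisfies \eqref{D} as well.
\end{proof}

\section{Appendix: Two elementary lemmas}

\begin{lemma}[Difference quotients of $\Phi$]\label{lem:slope}
Let $F(X,Y)=(\Phi(Y)-\Phi(X))/(Y-X)$. There are $b\ge0$ and $\beta\in[0,\kappa)$, depending only on $p$, such that
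\[
\lambda^{-b}\le\frac{F(X,\lambda Y)}{F(X,Y)}\le\lambda^\beta\qquad\text{for }X<Y,\ Y\ge0,\ \lambda\ge1.
\]
\end{lemma}

\begin{proof}
The case $Y=0$ is trivial. For $Y>0$ and $\xi=X/Y<1$,
\[
Y\,\partial_Y\log F(X,Y)=\frac\kappa{1-\Phi(\xi)}-\frac1{1-\xi}=:k(\xi).
\]
The function $k$ is continuous on $(-\infty,1)$, with limits $0$ at $-\infty$ and $(\kappa-1)/2$ at $1$. Clearly $k(\xi)<\kappa$ for $\xi\le0$. For $0<\xi<1$, the same inequality is equivalent to $\kappa(1-\xi)<\xi^{-\kappa}-1$, which holds by convexity. Hence $-b\le k\le\beta$ for some $b\ge0$ and $0\le\beta<\kappa$. Integrate from $Y$ to $\lambda Y$.
\end{proof}

\begin{lemma}[Saturation]\label{lem:sat}
Let $p\ne2$. The function $\psi$ defined by \eqref{eq:psi} is continuous and increasing. For every $t\in(0,1]$, it satisfies $0<\psi(t)<t$ and
\[
\lim_{N\to\infty}\frac{\psi^N(t)}{\psi^N(1)}=1.
\]
\end{lemma}

\begin{proof}
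The left-hand sides in \eqref{eq:psi} are continuous, strictly increasing in $\psi$, and strictly decreasing in $t$. For $t>0$ they are negative at $\psi=0$ and positive at $\psi=t$. This proves all assertions except the limit.

If $p>2$, then
\[
2\kappa(t-\psi)\le(1+2t-\psi)^\kappa-(1+\psi)^\kappa=\psi^\kappa\le t^\kappa.
\]
If $p<2$, then
\[
(t-\psi)^\kappa=(1+\psi)^\kappa-(1-\psi)^\kappa\le Ct.
\]
In both cases $\psi(t)/t\to1$ as $t\to0$. This is the step that fails for $p=2$.

The iterates $\psi^N(1)$ decrease to $0$, so $\psi^{N+1}(1)/\psi^N(1)\to1$. Given $t$, choose $k$ with $\psi^k(1)\le t$. Then
\[
\psi^{N+k}(1)\le\psi^N(t)\le\psi^N(1),
\]
and the limit follows.
\end{proof}

\end{document}
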